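\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\M}{\mathcal M}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\stmt}[2]{\medskip\noindent{\bf #1}\ \ {\it #2}\medskip}

\begin{document}
\title[Siegel modular forms without the fundamental lemma]
{Siegel modular forms attached to elliptic curves,\\
without the fundamental lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

This article gives a new proof of the theorems of Ramakrishnan and
Shahidi ([RS]) which produce {\it holomorphic Siegel cusp forms of
genus $2$}, of neither Saito-Kurokawa nor Yoshida type, from elliptic
curves, and more generally from cusp forms of symplectic type on
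GL$(4)/\Q$. The proof does not use the cohomology of Siegel
threefolds, the stabilization of the trace formula, or Arthur's
classification.

We begin with the two arithmetic applications. They are stated for
newforms of any weight, and cover elliptic curves over $\Q$ by [BCDT].
Define GSp$(4)$ by the form
$\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$, and put
$$
K_I(M)=\Big\{k\in{\rm GSp}(4,\hat\Z)\ \Big|\ k\equiv
\left(\begin{smallmatrix}*&0&*&*\\ *&*&*&*\\0&0&*&*\\0&0&0&*
\end{smallmatrix}\right) \bmod M\Big\}.
$$
A Siegel modular form has {\it level} $M$ if it is modular for
${\rm Sp}(4,\Z)\cap K_I(M)$, and {\it weight} $(k_1,k_2)$ if it takes
values in $\det^{k_2}\otimes\,{\rm sym}^{k_1-k_2}$. We write $L(s,F)$
for the spinor $L$-function.

\stmt{Theorem A}{Let $\varphi$ be a non-CM newform of even weight
$k\geq2$ and trivial character, and let $M$ be the conductor of the
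symmetric cube of its Galois representation. There is a holomorphic
Siegel cuspidal eigenform $F$ of genus $2$, weight $(2k-1,k+1)$ and
level $M$ with
$$L(s,F)=L(s,\varphi;{\rm sym}^3).$$
In particular, a non-CM elliptic curve over $\Q$ gives a form of scalar
weight $3$.}

\stmt{Theorem B}{Let $K$ be an imaginary quadratic field with quadratic
character $\omega$. Let $\varphi$ be a newform of weight $k\geq2$ and
character $\omega^k$, without CM by $K$, and $\lambda$ an
anti-cyclotomic Hecke character of $K$ of weight $w\neq0$, with
$w\equiv k\pmod 2$. There is a holomorphic Siegel cuspidal eigenform
$F$ of genus $2$ with
$$L(s,F)=L(s,\varphi_K\otimes\lambda),$$
whose level is the conductor of this Euler product over $\Q$. It has
scalar weight $k$ if $k=|w|+2$.}

Both follow from a statement about GL$(4)$. A unitary cuspidal
representation $\pi$ of GL$(4,\A)$ is {\bf regular algebraic} if the
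restriction to $\C^*$ of the parameter of $\pi_\infty$ is a sum of four
distinct characters $z^p\bar z^q$ with $p,q\in\frac12+\Z$. As
$\pi_\infty$ is unitary and generic, $|p+q|<1$, so $p+q=0$. The
parameter is therefore
$$
I_a\oplus I_b,\qquad a>b>0\ \text{odd},\qquad
I_n:={\rm Ind}_{\C^*}^{W_\R}(z/|z|)^n.\leqno(0.1)
$$
The corresponding $L$-packet of PGSp$(4,\R)$ consists of a generic
discrete series $D^W$ and a holomorphic discrete series $D^h$, of
weight $(\frac{a+b}2+1,\frac{a-b}2+2)$. Let $r_4$ and $r_5$ be the
representations of Sp$(4,\C)$ of degrees $4$ and $5$.

\stmt{Theorem C}{Let $\pi$ be a unitary cuspidal automorphic
representation of {\rm GL}$(4,\A)$, of conductor $M$, such that
$L(s,\pi;\Lambda^2)$ has a pole at $s=1$.
\begin{enumerate}
\item[(a)] There is a cuspidal automorphic representation
$\Pi=\Pi_\infty\otimes\Pi_f$ of {\rm GSp}$(4,\A)$ with trivial central
character, neither CAP nor endoscopic, which has a non-zero
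$K_I(M)$-fixed vector and satisfies
$$
L(s,\Pi;r_5)\zeta(s)=L(s,\pi;\Lambda^2),\qquad L(s,\Pi;r_4)=L(s,\pi).
$$
\item[(b)] If $\pi$ is regular algebraic, then $\Pi^h:=D^h\otimes\Pi_f$
occurs in the space of cusp forms, with multiplicity one, and has all
the properties listed in {\rm(a)}.
\end{enumerate}}

This contains the three parts of Theorem C of [RS]. There the identity
of degree $4$ is obtained only when a Galois representation is attached
to $\pi$.

Part (a) comes from the generic descent to SO$(5)$, which is also the
starting point of [RS], and we claim nothing new for it. The difficulty
is to pass from $D^W$ to $D^h$, and this has been done in two ways. In
[RS] it is read off from the zeta functions of Siegel threefolds, as
computed by Laumon ([Lau]) and Weissauer ([Wei]; see Proposition 1.5
there for the equality of the two multiplicities). It is also a special
case of Arthur's multiplicity formula ([A4], [GeT]), from which Roy
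([Roy]) deduces Theorem A in a few lines. That formula rests on the
stable twisted trace formula, whose last missing ingredient is the
subject of the recent preprint [HD]. In both approaches one identifies
the unstable part of the trace formula with a trace formula for
${\rm SO}(3)\times{\rm SO}(3)$, by means of endoscopic transfer and the
fundamental lemma. One then makes a second comparison, with a count of
points modulo $p$ or with twisted GL$(4)$.

We make neither comparison. Consider the trace formula of SO$(5)$ for
$D^h-D^W$. Rescaling the quadratic form shows that conjugacy classes
cancel in pairs, unless their characteristic polynomial has a special
shape (Section 4). On the remaining classes, the product formula for a
quadratic character $\chi$ gives a symmetry. If $D^h\otimes\Pi_f$ were
missing, this symmetry would produce a cusp form whose Satake
parameters are those of $\pi$ with {\it two of the four} eigenvalues
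multiplied by $\chi$ (Section 5). A look at its degree $5$ $L$-function
shows that no such form exists (Section 3).

Besides the descent, the substantial results we quote are Arthur's
invariant trace formula, for one group and at regular semisimple
elements, and the criteria for the non-vanishing of theta lifts from
Sp$(4)$ in [KR], [GQT] and [SZ]. None of these depends on endoscopy.

Several of our devices are borrowed. Pairing rational classes within a
stable class, and detecting instability by a quadratic character, go
back to Labesse and Langlands ([LL]). The second case of Proposition
4.4 is a vanishing statement in the spirit of Kottwitz ([Ko], \S7). The
test functions of Section 5 are versions of the elementary functions of
Labesse ([Lab]; see also [Ha]). Proposition 3.3 is modelled on the
genericity criterion of Kudla, Rallis and Soudry ([KRS]). The
half-twist argument which joins these together is, as far as we know,
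new.

\section{How Theorems A and B follow from Theorem C}

We follow [RS], \S\S1--2. Let $\eta$ be the unitary cuspidal
representation of GL$(2,\A)$ defined by $\varphi$. In each case we
exhibit a $\pi$ to which Theorem C(b) applies. The form $F$ is then
given by a $K_I(M)$-fixed vector of lowest weight in $\Pi^h$. The
transfers used are functorial at every place, so by [Ca] the conductor
of $\pi$ is that of the Galois representation. Throughout, $L^S$
denotes an Euler product with a large finite set of factors removed.

For Theorem A take $\pi={\rm sym}^3(\eta)$ ([KSh]). Its archimedean
parameter is $I_{3k-3}\oplus I_{k-1}$. Since $\eta$ is not dihedral,
$\pi$ is cuspidal unless ${\rm sym}^2(\eta)$ is induced from a
character of a cyclic cubic field. Such a field is totally real, while
the parameter of ${\rm sym}^2(\eta)_\infty$ contains the irreducible
$I_{2k-2}$, so this does not happen. Finally
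$$
L^S(s,\pi;\Lambda^2)=\zeta^S(s)L^S(s,\eta;{\rm sym}^4)
$$
has a pole at $s=1$, since the last factor does not vanish there ([K]).
If the level $N$ of $\varphi$ is square-free, then for $p\mid N$ both
$\pi_p$ and $\Pi_p$ are unramified twists of the Steinberg
representation. So $F$ can even be taken of level $N$, although
$M=N^3$.

For Theorem B we may replace $\lambda$ by its conjugate and assume
$w>0$. Let $\pi$ be the automorphic induction of
$\eta_K\otimes\lambda$ ([AC]). It is cuspidal, because $\eta_K$ is
cuspidal and the two conjugates $\eta_K\otimes\lambda^{\pm1}$ have
different central characters. Its archimedean parameter is
$I_{k-1+w}\oplus I_{|k-1-w|}$, which has the form (0.1) and gives the
weight $(k,k)$ when $k=w+2$. The restriction of $\lambda$ to $\A^*$ is
trivial on norms and has sign $(-1)^w$, so it is $\omega^k$. Hence
$$
L^S(s,\pi;\Lambda^2)=\zeta^S(s)\,L^S(s,\lambda^2)\,
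L^S(s,{\rm sym}^2(\eta)\otimes\omega^{k+1}),
$$
and this has a pole at $s=1$. \qed

\section{The generic descent and the first part of Theorem C}

Let $V=\Q^5$, with the form $\langle x,y\rangle=\sum x_iy_{6-i}$ of
signature $(3,2)$, and put
$$G={\rm SO}(V)\simeq{\rm PGSp}(4).$$
Representations of $G$ are the same as representations of GSp$(4)$ with
trivial central character. For odd $p$ let $K_p\subset G(\Q_p)$ be the
stabilizer of $\Z_p^5$, and give it volume $1$. We regard quadratic
Hecke characters as characters of $G(\A)$ through the spinor norm.

The descent theorem ([GRS2], [CKPSS], [JiSo1], [JiSo2]) says the
following. {\it There is a globally generic cuspidal representation
$\Pi$ of $G(\A)$ such that, at every place $v$, the parameter of
$\Pi_v$ composed with $r_4$ is that of $\pi_v$, and the local $L$- and
$\varepsilon$-factors agree. A globally generic cuspidal representation
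which agrees with $\Pi$ at almost all places is isomorphic to $\Pi$.}

Since $\Lambda^2r_4=r_5\oplus1$, both identities of (a) follow. By
[RoS], Theorem 7.5.4 and Corollary 7.5.5, a generic representation of
PGSp$(4,\Q_p)$ whose $\varepsilon$-factor has conductor $p^n$ has a
non-zero vector fixed by the paramodular group of level $p^n$. For
$n=v_p(M)$ this group contains the $p$-component of $K_I(M)$.

Call an automorphic representation of $G(\A)$ {\it decomposable} if
almost all of its Satake parameters, viewed in GL$(4,\C)$, are those of
an isobaric sum of two or more cuspidal representations of smaller
general linear groups. CAP and endoscopic representations are
decomposable, and by [La] so are those in the residual spectrum. By
Jacquet and Shalika ([JS]), almost all Satake parameters of an isobaric
sum determine its cuspidal summands. So $\Pi$ is not decomposable, and
(a) is proved. \qed

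\medskip

{\it From now on $\pi$ is regular algebraic.} Then $\Pi_\infty=D^W$.
Since $D^h$ has the same parameter, all that remains of (b) is the
occurrence of $\Pi^h$. Write $m(\cdot)$ for multiplicity in the
discrete spectrum of $G$. For $q\nmid M$, write the Satake parameter of
$\Pi_q$ as $\{\alpha_q^{\pm1},\beta_q^{\pm1}\}$. By [JS],
$$
q^{-1/2}<|\alpha_q|,\,|\beta_q|<q^{1/2}.\leqno(2.1)
$$

\section{Half-twists and theta lifts}

Let $\chi$ be a Hecke character with $\chi^2=1$. A {\bf half-twist} of
$\Pi$ by $\chi$ is an irreducible subspace $\Pi'$ of the discrete
spectrum of $G$ whose Satake parameter, for almost every $q$, is
$$
\{(\chi(q)\alpha_q)^{\pm1},\beta_q^{\pm1}\}\quad\text{or}\quad
\{\alpha_q^{\pm1},(\chi(q)\beta_q)^{\pm1}\}.
$$
The choice may depend on $q$. Either way, the image under $r_5$ is
$\{1,\chi(q)\alpha_q^{\pm1}\beta_q^{\pm1}\}$. When $\Pi'$ is cuspidal,
$\Pi'_0$ will denote any irreducible summand of the space of pull-backs
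of its forms to Sp$(4,\A)$. The partial standard $L$-function of
$\Pi'_0$ is $L^S(s,\Pi';r_5)$.

\stmt{Lemma 3.1}{A half-twist $\Pi'$ consists of cusp forms. The theta
lift of $\Pi'_0$ to {\rm O}$(U)$ is zero for every quadratic space $U$
of dimension $2$ or $4$ and trivial discriminant.}

{\it Proof.} The Satake parameter of $\Pi'_q$, together with its
multiple by $\chi(q)$, is that of $\pi\boxplus(\pi\otimes\chi)$. This
sum has only two cuspidal summands, so by [JS] $\Pi'$ is not
decomposable. In particular it is orthogonal to the residual spectrum.

If the lift to O$(1,1)$ were non-zero, $q$ would be an eigenvalue of
the $r_5$-parameter of $\Pi'_q$ for almost all $q$ ([R1]), contrary to
(2.1). So by the tower property ([R2]) a non-zero lift with $\dim U=4$
would be cuspidal. Here $U$ is similar to the norm form of a quaternion
algebra $B$. Passing to similitude groups, $\Pi'$ would correspond to
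an automorphic representation $\eta_1\otimes\eta_2$ of
${\rm GSO}(U)=(B^*\times B^*)/{\rm GL}(1)$. Its Satake parameters would
then be the unions of those of $\eta_1$ and $\eta_2$ ([GT2]). By the
Jacquet-Langlands correspondence, $\Pi'$ would be decomposable. \qed

\stmt{Proposition 3.2}{If $\chi\neq1$, then $\Pi$ has no half-twist by
$\chi$.}

{\it Proof.} For such a $\Pi'$ we have
$$
L^S(s,\Pi';r_5)=\zeta^S(s)\,
\frac{L^S(s,\pi;\Lambda^2\otimes\chi)}{L^S(s,\chi)^2}.
$$
At $s=1$ the numerator does not vanish ([Sh]) and the denominator is
finite. So there is a pole. By [KR], Theorem 7.2.5 (see also [KRS]), a
cuspidal representation of Sp$(4,\A)$ whose partial standard
$L$-function has a pole at $s=1$ has a non-zero theta lift to some
O$(U)$, with $U$ of dimension $4$ and trivial discriminant. This
contradicts Lemma 3.1. \qed

\medskip

The case $\chi=1$ lets us discard non-tempered representations at
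infinity.

\stmt{Proposition 3.3}{Let $\sigma\neq D^h$ be an irreducible
representation of $G(\R)$ with the infinitesimal character of $D^h$.
Then $m(\sigma\otimes\Pi_f)$ is $1$ if $\sigma=D^W$, and $0$
otherwise.}

{\it Proof.} Let $\Pi'$ be any copy of $\sigma\otimes\Pi_f$ in the
discrete spectrum. It suffices to show that $\Pi'$ is globally generic.
For then $\Pi'\simeq\Pi$ by Section 2. Moreover, if $m(\Pi)$ exceeded
$1$, the uniqueness of Whittaker functionals would give a copy of $\Pi$
with zero Whittaker coefficient.

We use the criterion of Gan, Qiu and Takeda (the last two theorems in
the introduction of [GQT], in the case $m=d(n)+1=6$). {\it Suppose that
a cuspidal representation of ${\rm Sp}(4,\A)$ has zero theta lift to
the split groups ${\rm O}(j,j)$ for $j\leq2$, that all its local
components have non-zero lifts to ${\rm O}(3,3)$, and that its standard
$L$-function does not vanish at $s=1$. Then its lift to ${\rm O}(3,3)$
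is non-zero and cuspidal.}

For $\Pi'_0$ the first condition is Lemma 3.1. The third holds because
$L^S(s,\Pi';r_5)=L^S(s,\pi;\Lambda^2)/\zeta^S(s)$ and local factors
have no zeros. At a prime $p$, the generic representation $\Pi_p$ has a
non-zero lift to GO$(3,3)$ ([GT1], \S\S2--3). So some constituent of
its restriction to Sp$(4,\Q_p)$ lifts to O$(3,3)$. Then all do, since
they are conjugate under similitudes and the split space is isometric
to its multiples.

At the real place, let $n_j\geq4|j|$ be the least dimension of a space
of signature $(r,s)$ with $r-s=4j$ for which $\Pi'_{0,\infty}$ has a
non-zero lift. The conservation relation ([SZ], \S7) says that
$n_j+n_{j+1}=12$ for some $j$. If $n_0>6$, this forces $n_1=4$ or
$n_{-1}=4$. Then $\Pi'_{0,\infty}$ comes from the compact group O$(4)$,
so by [KV] it or its dual is a lowest weight module of weight
$(k_1,k_2)$ with $k_1\geq k_2\geq2$. Its infinitesimal character
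$(k_1-1,k_2-2)$ determines this weight, and we get $\sigma=D^h$. Hence
$n_0\leq6$, and the second condition holds.

Thus $\Pi'_0$ has a non-zero cuspidal lift to O$(3,3)$. Since SO$(3,3)$
is isogenous to SL$(4)$, the lift has a non-zero Whittaker coefficient.
That coefficient is an integral of Whittaker coefficients of forms in
$\Pi'_0$ ([GRS1]). So $\Pi'$ is globally generic. \qed

\section{Cancellation in the trace formula}

Let $f_\infty=f^h-f^W$ be the difference of pseudo-coefficients of
$D^h$ and $D^W$ ([CD]), and let $\Theta$ be the character of $D^h$
minus that of $D^W$. For irreducible $\sigma$, the trace
$\tr\sigma(f_\infty)$ vanishes unless $\sigma$ has the infinitesimal
character of $D^h$. For irreducible representations $\tau$ of $G(\A_f)$
and $h\in C_c^\infty(G(\A_f))$, put
$$
d(\tau)=\sum_\sigma m(\sigma\otimes\tau)\tr\sigma(f_\infty),\qquad
\Delta(h)=\sum_\tau d(\tau)\tr\tau(h).
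$$
By Harish-Chandra's finiteness theorem, only finitely many $\tau$ with
$d(\tau)\neq0$ have a vector fixed by a given compact open subgroup. By
Proposition 3.3,
$$
d(\Pi_f)=m(\Pi^h)-1.\leqno(4.1)
$$

Call $\gamma\in G$ {\it regular} if its five eigenvalues
$1,x_1^{\pm1},x_2^{\pm1}$ are distinct. Its centralizer is then a torus
$T_\gamma$. Put $t_i=x_i+x_i^{-1}$, and note that $t_i\neq\pm2$. If
$\gamma$ is rational, $t_1$ and $t_2$ are the roots of a quadratic
polynomial over $\Q$.

Suppose that at some prime $h$ is supported on regular elements. Then
the invariant trace formula for $f_\infty h$ reads
$$
\Delta(h)=\sum_\gamma v_\gamma\,\Theta(\gamma)\,O_\gamma(h).\leqno(4.2)
$$
This is a finite sum over the regular conjugacy classes of $G(\Q)$, and
$O_\gamma(h)$ is the orbital integral. About the constants $v_\gamma$
we need two facts: {\it $v_\gamma=0$ unless $T_\gamma$ has the same
split rank over $\Q$ and $\R$, and
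$v_\gamma=\vol(T_\gamma(\Q)\backslash T_\gamma(\A_f))$ if
$T_\gamma(\R)$ is compact.}

Here is how (4.2) is read off from Arthur's papers. As $f_\infty$ is
cuspidal, the spectral side reduces to its discrete part ([A1], Theorem
7.1). The terms there from proper Levi subgroups have singular
infinitesimal character, so only $\Delta(h)$ remains. For the same
reason of cuspidality, the splitting formula turns the geometric side
into
$$
\sum_{\M}\frac{|W^\M|}{|W^G|}\sum_\gamma
a^\M(\gamma)\,I_\M(\gamma,f_\infty)\,I_\M^\M(\gamma,h_\M),
$$
summed over Levi subgroups $\M$ and classes in $\M(\Q)$. (Both steps
are carried out in [A2], \S3.) The last factor vanishes unless $\gamma$
is regular, and is then $O_\gamma(h)$. The coefficient $a^\M(\gamma)$
is $\vol(T_\gamma(\Q)\backslash T_\gamma(\A)^1)$ if $\gamma$ is
elliptic in $\M$ over $\Q$, and $0$ otherwise. By [A3], Theorem 5.1,
$I_\M(\gamma,f_\infty)$ is $(-1)^{\dim A_\M}\Theta(\gamma)$ divided by
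a volume if $\gamma$ is elliptic in $\M$ over $\R$, and $0$ otherwise.
For $\M=G$ the volume is that of $T_\gamma(\R)$. We have suppressed the
Weyl discriminants, which cancel by the product formula.

If $\gamma\in G(\R)$ is regular and $T_\gamma(\R)$ is compact, then
$\gamma$ rotates a positive plane through an angle $\theta_1$ and a
negative plane through an angle $\theta_2$.

\stmt{Lemma 4.3}{{\rm(a)} On such elements, $\Theta$ changes sign when
$\theta_1$ and $\theta_2$ are interchanged.
{\rm(b)} $\Theta(\gamma)=0$ if $t_1,t_2$ are not real.}

{\it Proof.} Put $s_n(\theta)=\sin(n\theta/2)$ and
$\mathfrak d=s_3(\theta_1)s_1(\theta_2)-s_1(\theta_1)s_3(\theta_2)$.
The real Weyl group of the compact torus consists of the four sign
changes. By Harish-Chandra's formula the two characters are
$-s_a(\theta_1)s_b(\theta_2)/\mathfrak d$ and
$s_b(\theta_1)s_a(\theta_2)/\mathfrak d$. So $\mathfrak d\Theta$ is
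symmetric in $\theta_1,\theta_2$, and $\mathfrak d$ is antisymmetric.
This gives (a).

In (b), $\gamma$ lies in the Cartan subgroup $\C^*$, on which the
eigenvalues are $1$ and $e^{\pm u\pm i\theta}$. It meets the compact
torus along $u=0$, $\theta_1=\theta_2$. For $u>0$ the numerator of a
discrete series character is bounded, so that of $\Theta$ is a linear
combination of the four functions
$$
e^{\pm i(a+b)\theta/2-(a-b)u/2},\qquad
e^{\pm i(a-b)\theta/2-(a+b)u/2}.
$$
By the matching conditions ([Kn], Chapters XI--XII), its $u$-derivative
at $u=0$ is a multiple of
$(\partial_{\theta_1}-\partial_{\theta_2})(\mathfrak d\Theta)$ at
$\theta_1=\theta_2=\theta$. This is zero by symmetry, so all four
coefficients vanish. \qed

\stmt{Proposition 4.4}{Let $h$ be as in {\rm(4.2)}, of the form
$h_\Sigma\otimes\bigotimes_{p\notin\Sigma}1_{K_p}$ with $\Sigma$ finite
and $2\in\Sigma$. If $\Delta(h)\neq0$, there is a regular
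$\gamma\in G(\Q)$ with $O_\gamma(h)\neq0$ such that
$$
t_1\in\Q,\quad\text{and}\quad v_p(2+t_1)\ \text{is even for all}\
p\notin\Sigma.\leqno(*)
$$}

{\it Proof.} Fix a characteristic polynomial for which $(*)$ fails. Let
$X$ be the set of classes with this polynomial whose term in (4.2) is
non-zero, and suppose $X$ is not empty. We construct an involution of
$X$ which changes the sign of each term.

For $\gamma\in X$ write $V=V_0\perp W$, where $V_0$ is the fixed line.
Put $R=\Q[\gamma|_W]$, and let $R^+$ be the subalgebra generated by
$\gamma+\gamma^{-1}$. These algebras depend only on the polynomial, and
$T_\gamma$ is the norm one torus of $R/R^+$. For invertible $c\in R^+$,
let $V_c$ be $V$ with the form on $W$ replaced by
$\langle cw,w'\rangle$. Then $\gamma$ is an isometry of $V_c$. If
$V_c\simeq V$, we can transport it to an element $\gamma_c\in G(\Q)$,
with the same polynomial and the same torus. Its class is well defined,
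because ${\rm O}(V)=G\times\{\pm1\}$.

If $c$ is the norm of $e\in R\otimes\Q_p$, then multiplication by $e$
on $W$ gives an isometry $V_c\to V$ over $\Q_p$ commuting with
$\gamma$. So $\gamma_c$ and $\gamma$ are conjugate in $G(\Q_p)$. In the
same way, $c^2$ being a global norm, $\gamma\mapsto\gamma_c$ is an
involution on classes. If $T_\gamma(\R)$ is compact and $c$ is totally
negative, the two real planes in $W$ exchange their signs. Then
$V_c\simeq V$ over $\R$, and $\Theta(\gamma_c)=-\Theta(\gamma)$ by
Lemma 4.3(a), while $v_{\gamma_c}=v_\gamma$.

By the Hasse-Minkowski theorem, it is thus enough to show that
$T_\gamma(\R)$ is compact, and to find a totally negative $c$ which at
each prime changes neither the quadratic space nor the orbital
integral.

\medskip

{\it Case 1: $t_1\notin\Q$.} Then $R^+$ is a quadratic field, and it is
real by Lemma 4.3(b). If $R$ were $R^+\times R^+$, the split ranks of
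$T_\gamma$ over $\Q$ and $\R$ would be $1$ and $2$. So $R$ is a field,
$T_\gamma$ is anisotropic, and $T_\gamma(\R)$ is compact since
$v_\gamma\neq0$. That is, $R$ is a CM field. By class field theory
there is a $c\in R^+$ which is a local norm from $R$ at every place
except the two real ones. This $c$ will do.

\medskip

{\it Case 2: $t_1,t_2\in\Q$, and $v_p(2+t_1)$ is odd for some
$p\notin\Sigma$.} As $\gamma$ is conjugate into $K_p$, the $t_i$ are
$p$-integral and the spinor norm of $\gamma$ has even valuation. That
spinor norm is $(2+t_1)(2+t_2)$. So both $2+t_i$ have odd, positive
valuation, and so do both $t_i^2-4$. Hence $R=R_1\times R_2$, where the
$R_i=\Q(\sqrt{t_i^2-4})$ are fields ramified at $p$. Again $T_\gamma$
is anisotropic, so $T_\gamma(\R)$ is compact and the $R_i$ are
imaginary. Take $c=(c_1,c_2)$, where $c_i\in\Q^*$ is a local norm from
$R_i$ at every place except $p$ and $\infty$.

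Only the prime $p$ needs attention. There $c$ is a norm times a
non-square unit $\epsilon\in\Z_p^*$, so we may replace $c$ by the
scalar $\epsilon$. The characteristic polynomial of $\gamma$ on $W$ is
$(Y+1)^4$ modulo $p$, which is prime to $Y-1$. So every $\gamma$-stable
$\Z_p$-lattice is the sum of its intersections with $V_0$ and $W$.
Therefore {\it $V$ and $V_\epsilon$ have the same self-dual
$\gamma$-stable lattices.} There is at least one, and the two spaces
have the same discriminant, so they are isometric over $\Q_p$. Finally,
$G(\Q_p)$ is transitive on self-dual lattices, and so
$$
O_\gamma(1_{K_p})=\sum_{\mathcal L}
\vol({\rm Stab}_{T_\gamma(\Q_p)}\mathcal L)^{-1},
$$
where $\mathcal L$ runs over the self-dual $\gamma$-stable lattices
modulo $T_\gamma(\Q_p)$. This sum is the same for $V$ and for
$V_\epsilon$. \qed

\section{Proof of the second part of Theorem C}

Let $q$ be an odd prime. Write $z=(x,y)$ for the element
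${\rm diag}(x,y,1,y^{-1},x^{-1})$ of the diagonal torus $T(\Q_q)$. Its
spinor norm is $xy$. For a character $\mu(z)=\mu_1(x)\mu_2(y)$, the
principal series $I(\mu)$ has parameter
$\mu_1^{\pm1}\oplus\mu_2^{\pm1}$. It is irreducible unless one of
$\mu_1^2,\ \mu_2^2,\ \mu_1\mu_2,\ \mu_1\mu_2^{-1}$ equals
$|\cdot|^{\pm1}$ ([ST]). The {\it exponents} of an irreducible
representation $\tau_q$ are the characters of $T(\Q_q)$ in its
normalized Jacquet module, counted with multiplicity. If $\mu$ is one
of them, $\tau_q$ embeds in $I(\mu)$.

Let $J_q\subset K_q$ consist of the elements which are upper triangular
and unipotent modulo $q$. Call $z$ {\it contracting} if $|x|<|y|<1$.
For such $z$ put
$$
h_{q,z}=\delta(z)^{-1/2}\vol(J_qzJ_q)^{-1}\,1_{J_qzJ_q},
$$
where $\delta$ is the modulus character of the upper triangular Borel
subgroup.

\stmt{Lemma 5.1}{{\rm(a)} $\tr\tau_q(h_{q,z})=\sum\mu(z)$, summed over
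the tamely ramified exponents of $\tau_q$.
{\rm(b)} Every element of $J_qzJ_q$ is regular, and its invariants
$2+t_1,2+t_2$ lie in $x\Q_q^{*2}$ and $y\Q_q^{*2}$, in some order.}

{\it Proof.} Part (a) is Casselman's theorem ([Cas]). For (b) it
suffices to treat $zk$ with $k\in J_q$. The principal minors of $k$ lie
in $1+q\Z_q$, and the diagonal entries of $z$ have distinct absolute
values. So the $j$-th elementary symmetric function of the eigenvalues
of $zk$ is the product of the $j$ largest entries of $z$, up to a
factor in $1+q\Z_q$. By the Newton polygon, the eigenvalues lie in
$\Q_q$ and equal the entries of $z$ up to such factors, which are
squares. It remains to note that $2+x+x^{-1}=(1+x)^2/x$. \qed

\stmt{Proposition 5.2}{If $d(\Pi_f)\neq0$, then $\Pi$ has a half-twist
by some $\chi\neq1$.}

{\it Proof.} Fix a compact open subgroup $\prod U_p$ of $G(\A_f)$ under
which $\Pi_f$ has a fixed vector. Only finitely many $\tau$ with
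$d(\tau)\neq0$ have one, so some element of the Hecke algebra of this
subgroup separates $\Pi_f$ from the others. Thus there are a finite set
$S$ of primes, containing those dividing $2M$, and a $U_S$-biinvariant
function $h_S$ with the following property. For $\tau$ unramified
outside $S$ with $d(\tau)\neq0$,
$$
\tr\tau_S(h_S)=1\ \text{ if }\tau\simeq\Pi_f,\qquad
\tr\tau_S(h_S)=0\ \text{ otherwise}.\leqno(5.3)
$$
Next choose a prime $\ell\equiv1$ modulo $8\prod_{p\in S}p$, and let
$\chi$ be the character of $\Q(\sqrt\ell)$. It is trivial at $\infty$
and at the primes of $S$, tamely ramified at $\ell$, and unramified
elsewhere. In particular $d(\tau\otimes\chi)=d(\tau)$ for all $\tau$.

For $q\notin S$, let $\mu_q$ be the unramified character of $T(\Q_q)$
given by $(\alpha_q,\beta_q)$, and put $\chi'_q(z)=\chi_q(x)$,
$\chi''_q(z)=\chi_q(y)$. By (2.1) the representations
$$
I(\mu_q)=\Pi_q,\qquad I(\mu_q\chi_q'\chi_q'')=\Pi_q\otimes\chi_q,\qquad
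I(\mu_q\chi'_q),\qquad I(\mu_q\chi''_q)
$$
are irreducible. Let $A_q\subset T(\Q_q)$ be the subgroup, of index at
most $2$, on which $\chi'_q=\chi''_q$.

Let $Q$ be any finite set of primes which contains $\ell$ and is
disjoint from $S$. Put $A=\prod_{q\in Q}A_q$. Let $\mu$ and $\kappa$ be
the restrictions to $A$ of $\prod\mu_q$ and $\prod\chi'_q$. For
$z=(z_q)\in A$ with every $z_q$ contracting, put
$$
h_z=h_S\otimes\bigotimes_{q\in Q}h_{q,z_q}\otimes
\bigotimes_{p\notin S\cup Q}1_{K_p}.
$$
Suppose $\Delta(h_z)\neq0$, and take $\gamma$ as in Proposition 4.4,
with $\Sigma=S\cup Q$. Then $\chi_v(2+t_1)=1$ at every place
$v\notin Q$. For $q\in Q$, Lemma 5.1(b) gives
$\chi_q(2+t_1)=\chi'_q(z_q)$. As $\chi$ is trivial on $\Q^*$, we get
$\kappa(z)=1$. So in all cases
$$
\Delta(h_z)=\kappa(z)\,\Delta(h_z).\leqno(5.4)
$$

On the other hand, Lemma 5.1(a) expresses $\Delta(h_z)$ as a finite sum
$\sum_\xi C(\xi)\xi(z)$ over characters $\xi$ of $A$, with
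$$
C(\xi)=\sum_\tau d(\tau)\,\tr\tau_S(h_S)\,n(\tau,\xi).
$$
Here $\tau$ is unramified outside $S\cup Q$, and $n(\tau,\xi)$ counts
the tame exponents of $\bigotimes_{q\in Q}\tau_q$ which restrict to
$\xi$. The contracting elements form a semigroup which generates $A$,
so distinct characters of $A$ are linearly independent on it. Hence
(5.4) gives
$$
C(\mu\kappa)=C(\mu).\leqno(5.5)
$$

We claim that $C(\mu)\neq0$. If $\tau$ contributes to $C(\mu)$, then
for each $q\in Q$ it has the exponent $\mu_q$ or
$\mu_q\chi_q'\chi_q''$, so $\tau_q$ is $\Pi_q$ or
$\Pi_q\otimes\chi_q$. Hence one of $\tau$ and $\tau\otimes\chi$ is
unramified outside $S$, and by (5.3) it is $\Pi_f$. Both $\Pi_f$ and
$\Pi_f\otimes\chi$ contribute positive multiples of $d(\Pi_f)$, which
proves the claim.

By (5.5), some $\tau$ contributes to $C(\mu\kappa)$. It satisfies
$d(\tau)\neq0$ and
$$
\tau_q\simeq I(\mu_q\chi'_q)\ \text{ or }\ I(\mu_q\chi''_q)
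\qquad\text{for every }q\in Q.\leqno(5.6)
$$
These representations are unramified for $q\neq\ell$. So $\tau$ has a
vector fixed by
$$U_S\times J_\ell\times\prod_{p\notin S\cup\{\ell\}}K_p,$$
a group which {\it does not depend on $Q$}. Thus $\tau$ lies in a fixed
finite set. Let $Q$ run through an increasing sequence which exhausts
the primes outside $S$. Some $\tau$ occurs infinitely often, and so
satisfies (5.6) for all $q\notin S$. Since $d(\tau)\neq0$, some
$\sigma\otimes\tau$ occurs in the discrete spectrum. It is a half-twist
of $\Pi$ by $\chi$. \qed

\medskip

Propositions 3.2 and 5.2 show that $d(\Pi_f)=0$. So $m(\Pi^h)=1$ by
(4.1), and $\Pi^h$ is cuspidal by Lemma 3.1. Theorem C is proved. \qed

\section{Concluding remarks}

It is instructive to run the argument for a generic $\Pi$ of Yoshida
type, attached to a pair $(\eta_1,\eta_2)$ of holomorphic forms on
PGL$(2)$. There $D^h\otimes\Pi_f$ is known not to be automorphic.
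Section 4 and the proof of Proposition 5.2 apply without change, and
the half-twist does exist: it is attached to
$(\eta_1\otimes\chi,\eta_2)$. So it is in Section 3 that the
cuspidality of $\pi$ makes the difference.

In the language of endoscopy, $\Delta$ comes from
${\rm SO}(3)\times{\rm SO}(3)$, the number $2+t_1$ is the spinor norm
on the first factor, and (5.4) reflects the twist of that factor by
$\chi$. The fundamental lemma would evaluate the surviving terms of
(4.2). For the symmetry (5.4) it was enough to know that the other
terms cancel.

\section*{Bibliography}

\begin{description}
\item[{[A1]}] J.~Arthur, \emph{The invariant trace formula II. Global
theory}, J. Amer. Math. Soc. {\bf 1} (1988), 501--554.
\item[{[A2]}] J.~Arthur, \emph{The $L^2$-Lefschetz numbers of Hecke
operators}, Invent. Math. {\bf 97} (1989), 257--290.
\item[{[A3]}] J.~Arthur, \emph{On elliptic tempered characters}, Acta
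Math. {\bf 171} (1993), 73--138.
\item[{[A4]}] J.~Arthur, \emph{The endoscopic classification of
representations}, AMS Colloq. Publ. {\bf 61} (2013).
\item[{[AC]}] J.~Arthur and L.~Clozel, \emph{Simple algebras, base
change, and the advanced theory of the trace formula}, Ann. Math.
Studies {\bf 120} (1989).
\item[{[BCDT]}] C.~Breuil, B.~Conrad, F.~Diamond and R.~Taylor,
\emph{On the modularity of elliptic curves over $\Q$}, J. Amer. Math.
Soc. {\bf 14} (2001), 843--939.
\item[{[Ca]}] H.~Carayol, \emph{Sur les repr\'esentations
$\ell$-adiques associ\'ees aux formes modulaires de Hilbert}, Ann. Sci.
ENS {\bf 19} (1986), 409--468.
\item[{[Cas]}] W.~Casselman, \emph{Characters and Jacquet modules},
Math. Ann. {\bf 230} (1977), 101--105.
\item[{[CD]}] L.~Clozel and P.~Delorme, \emph{Le th\'eor\`eme de
Paley-Wiener invariant pour les groupes de Lie r\'eductifs II}, Ann.
Sci. ENS {\bf 23} (1990), 193--228.
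\item[{[CKPSS]}] J.~Cogdell, H.~Kim, I.~Piatetski-Shapiro and
F.~Shahidi, \emph{On lifting from classical groups to ${\rm GL}_N$},
Publ. Math. IHES {\bf 93} (2001), 5--30.
\item[{[GQT]}] W.T.~Gan, Y.~Qiu and S.~Takeda, \emph{The regularized
Siegel-Weil formula (the second term identity) and the Rallis inner
product formula}, Invent. Math. {\bf 198} (2014), 739--831.
\item[{[GT1]}] W.T.~Gan and S.~Takeda, \emph{The local Langlands
conjecture for ${\rm GSp}(4)$}, Ann. of Math. {\bf 173} (2011),
1841--1882.
\item[{[GT2]}] W.T.~Gan and S.~Takeda, \emph{Theta correspondences for
${\rm GSp}(4)$}, Represent. Theory {\bf 15} (2011), 670--718.
\item[{[GeT]}] T.~Gee and O.~Ta\"{\i}bi, \emph{Arthur's multiplicity
formula for ${\rm GSp}_4$ and restriction to ${\rm Sp}_4$}, J. \'Ec.
polytech. Math. {\bf 6} (2019), 469--535.
\item[{[GRS1]}] D.~Ginzburg, S.~Rallis and D.~Soudry, \emph{Periods,
poles of $L$-functions and symplectic-orthogonal theta lifts}, J. reine
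angew. Math. {\bf 487} (1997), 85--114.
\item[{[GRS2]}] D.~Ginzburg, S.~Rallis and D.~Soudry, \emph{Generic
automorphic forms on ${\rm SO}(2n+1)$: functorial lift to
${\rm GL}(2n)$, endoscopy, and base change}, IMRN (2001), 729--764.
\item[{[Ha]}] T.~Hales, \emph{On the fundamental lemma for standard
endoscopy: reduction to unit elements}, Canad. J. Math. {\bf 47}
(1995), 974--994.
\item[{[HD]}] C.~Halleck-Dub\'e, \emph{The weighted fundamental lemma
for non-split groups}, arXiv:2611.26750 (2026).
\item[{[JS]}] H.~Jacquet and J.~Shalika, \emph{On Euler products and
the classification of automorphic representations} I, II, Amer. J.
Math. {\bf 103} (1981), 499--558, 777--815.
\item[{[JiSo1]}] D.~Jiang and D.~Soudry, \emph{The local converse
theorem for ${\rm SO}(2n+1)$ and applications}, Ann. of Math. {\bf 157}
(2003), 743--806.
\item[{[JiSo2]}] D.~Jiang and D.~Soudry, \emph{Generic representations
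and local Langlands reciprocity law for $p$-adic ${\rm SO}_{2n+1}$}, in
{\it Contributions to automorphic forms, geometry, and number theory},
Johns Hopkins Univ. Press (2004), 457--519.
\item[{[KV]}] M.~Kashiwara and M.~Vergne, \emph{On the
Segal-Shale-Weil representations and harmonic polynomials}, Invent.
Math. {\bf 44} (1978), 1--47.
\item[{[K]}] H.~Kim, \emph{Functoriality for the exterior square of
${\rm GL}_4$ and the symmetric fourth of ${\rm GL}_2$}, J. Amer. Math.
Soc. {\bf 16} (2003), 139--183.
\item[{[KSh]}] H.~Kim and F.~Shahidi, \emph{Functorial products for
${\rm GL}_2\times{\rm GL}_3$ and the symmetric cube for ${\rm GL}_2$},
Ann. of Math. {\bf 155} (2002), 837--893.
\item[{[Kn]}] A.~Knapp, \emph{Representation theory of semisimple
groups}, Princeton Univ. Press (1986).
\item[{[Ko]}] R.~Kottwitz, \emph{Stable trace formula: elliptic
singular terms}, Math. Ann. {\bf 275} (1986), 365--399.
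\item[{[KR]}] S.~Kudla and S.~Rallis, \emph{A regularized Siegel-Weil
formula: the first term identity}, Ann. of Math. {\bf 140} (1994),
1--80.
\item[{[KRS]}] S.~Kudla, S.~Rallis and D.~Soudry, \emph{On the degree
$5$ $L$-function for ${\rm Sp}(2)$}, Invent. Math. {\bf 107} (1992),
483--541.
\item[{[Lab]}] J.-P.~Labesse, \emph{Fonctions \'el\'ementaires et lemme
fondamental pour le changement de base stable}, Duke Math. J. {\bf 61}
(1990), 519--530.
\item[{[LL]}] J.-P.~Labesse and R.P.~Langlands,
\emph{$L$-indistinguishability for ${\rm SL}(2)$}, Canad. J. Math.
{\bf 31} (1979), 726--785.
\item[{[La]}] R.P.~Langlands, \emph{On the notion of an automorphic
representation}, Proc. Symp. Pure Math. {\bf 33}, part 1 (1979),
203--207.
\item[{[Lau]}] G.~Laumon, \emph{Fonctions z\^eta des vari\'et\'es de
Siegel de dimension trois}, Ast\'erisque {\bf 302} (2005), 1--66.
\item[{[R1]}] S.~Rallis, \emph{Langlands' functoriality and the Weil
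representation}, Amer. J. Math. {\bf 104} (1982), 469--515.
\item[{[R2]}] S.~Rallis, \emph{On the Howe duality conjecture},
Compositio Math. {\bf 51} (1984), 333--399.
\item[{[RS]}] D.~Ramakrishnan and F.~Shahidi, \emph{Siegel modular
forms of genus $2$ attached to elliptic curves}, Math. Res. Lett.
{\bf 14} (2007), 315--332; arXiv:math/0609468.
\item[{[RoS]}] B.~Roberts and R.~Schmidt, \emph{Local newforms for
${\rm GSp}(4)$}, Lecture Notes in Math. {\bf 1918} (2007).
\item[{[Roy]}] M.~Roy, \emph{Paramodular forms coming from elliptic
curves}, arXiv:1901.02115.
\item[{[ST]}] P.~Sally and M.~Tadi\'c, \emph{Induced representations
and classifications for ${\rm GSp}(2,F)$ and ${\rm Sp}(2,F)$}, M\'em.
Soc. Math. France {\bf 52} (1993), 75--133.
\item[{[Sh]}] F.~Shahidi, \emph{On non-vanishing of twisted symmetric
and exterior square $L$-functions for ${\rm GL}(n)$}, Pacific J. Math.
{\bf 181} (1997), 311--322.
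\item[{[SZ]}] B.~Sun and C.-B.~Zhu, \emph{Conservation relations for
local theta correspondence}, J. Amer. Math. Soc. {\bf 28} (2015),
939--983.
\item[{[Wei]}] R.~Weissauer, \emph{Four dimensional Galois
representations}, Ast\'erisque {\bf 302} (2005), 67--150.
\end{description}

\end{document}
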